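\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\EG}{\underline{E}\Gamma}
\newcommand{\ua}{\underline{\alpha}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\Ad}{Ad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A completion theorem for quasi-representations of infinite groups}
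\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Willett defined an Atiyah-Segal homomorphism from the ring of quasi-representations of a group to the $K$-theory of its classifying space. He proved that it is an isomorphism for torsion-free groups with the Haagerup property whose maximal $C^*$-algebra is quasidiagonal and has the local lifting property. We treat all torsion-free MF groups with a $\gamma$-element, and so in particular all countable torsion-free linear groups. The homomorphism is then surjective, its kernel is generated by one idempotent, and it becomes an isomorphism after completion at the augmentation ideal. There are versions for groups with torsion, such as $SL_n(\Z)$.

The kernel is non-zero if the group has an infinite subgroup with property (T). It is zero for a large class of groups built from groups with the Haagerup property by amalgams, HNN extensions and group extensions.
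\end{abstract}

\tableofcontents

\section{Introduction}

The Atiyah-Segal theorem \cite{AS} identifies the $K$-theory of the classifying space of a finite group with a completion of its representation ring. Our aim is to prove such a theorem for infinite groups, including many with property (T), using Willett's ring of quasi-representations \cite{W}. We also study when the completion can be omitted.

\subsection{Quasi-representations and completion}

Let $\Gamma$ be a countable group, let $S\ni 1$ be a finite subset, and let $\epsilon>0$. An \emph{$(S,\epsilon)$-representation} is a unital map $\phi$ from $S$ to a finite-dimensional unitary group with $\|\phi(st)-\phi(s)\phi(t)\|<\epsilon$ whenever $s,t,st\in S$. Two of these are \emph{stably equivalent} if, after adding a third to both, they are unitarily conjugate up to an error less than $\epsilon$ on $S$. Let $K_\epsilon(S)$ be the Grothendieck group of the equivalence classes. Willett \cite[Section 2]{W} shows that tensor product makes $QR(\Gamma):=\varprojlim K_\epsilon(S)$ a commutative topological ring, and constructs a continuous ring homomorphism
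$$
\alpha:QR(\Gamma)\to LK^0(B\Gamma):=\varprojlim_{Y\subseteq B\Gamma\text{ compact}}K^0(Y).
$$
His main theorem \cite[Theorem 1.1]{W} is that $\alpha$ is a homeomorphic isomorphism if $\Gamma$ is torsion-free and has the Haagerup property, and $C^*\Gamma$ is quasidiagonal and has the local lifting property (LLP). He proposes two further problems: to understand groups with property (T), and to study the completion of $QR(\Gamma)$ at the kernel $I$ of the dimension homomorphism. We show that the second holds the answer to the first. Put
$$
\widehat{QR}(\Gamma):=\varprojlim_n QR(\Gamma)/\overline{I^n}.
$$

We use two hypotheses. The group $\Gamma$ is \emph{MF} if it embeds in the unitary group of some $\prod M_{k_n}(\C)/\bigoplus M_{k_n}(\C)$. This holds if $\Gamma$ is locally residually finite, or if $C^*\Gamma$ is quasidiagonal. A \emph{$\gamma$-element} is a class in $KK^\Gamma(\C,\C)$ that factors through a separable proper $\Gamma$-$C^*$-algebra and restricts to $1$ on every finite subgroup. One exists if $\Gamma$ coarsely embeds in Hilbert space \cite{Tu04}, and so if $\Gamma$ is exact or has the Haagerup property. Write $\EG$ for the classifying space for proper actions.

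\begin{theorem}\label{completion}
Let $\Gamma$ be a countable MF group with a $\gamma$-element. Assume that $\Gamma$ is torsion-free, or that $\EG$ has a finite $\Gamma$-CW model. Then $\alpha$ induces a homeomorphic ring isomorphism
$$
\widehat{QR}(\Gamma)\to LK^0(B\Gamma).
$$
In the torsion-free case $\alpha$ itself is surjective, with kernel $\bigcap_n I^n$.
\end{theorem}

Linear groups are locally residually finite and exact \cite{GHW}. So the theorem applies to every countable torsion-free linear group, and to $SL_n(\Z)$. It also applies to every residually finite hyperbolic group.

We deduce it from a result with no restriction on torsion. Let $LK^0_\Gamma(\EG)$ be the inverse limit of the rings $K^0_\Gamma(Y)$ over the finite $\Gamma$-subcomplexes $Y$ of $\EG$. The map $\alpha$ factors through a homomorphism $\ua:QR(\Gamma)\to LK^0_\Gamma(\EG)$, recalled in Section \ref{asy sec}. For torsion-free groups, $\ua=\alpha$.

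\begin{theorem}\label{split}
Let $\Gamma$ be a countable MF group with a $\gamma$-element. There is an idempotent $e\in QR(\Gamma)$ such that $\ker\ua=(1-e)QR(\Gamma)$ and
$$
\ua:e\,QR(\Gamma)\to LK^0_\Gamma(\EG)
$$
is a homeomorphic ring isomorphism. If $\Gamma$ has an infinite subgroup with property (T), then $e\neq1$.
\end{theorem}

The completion in Theorem \ref{completion} is therefore needed even for torsion-free groups. On the other hand, $e=1$ holds well beyond the Haagerup property.

\begin{definition}\label{classes}
Let $\mathcal T$ be the smallest class of countable groups that contains those with the Haagerup property, and contains every countable group acting without inversions on a countable tree with all vertex stabilizers in $\mathcal T$.

Let $\mathcal C$ be the smallest class that contains the trivial group, and contains $\Gamma$ whenever there is a surjection $\Gamma\to Q$ with $Q\in\mathcal C$ under which the preimage of each finite subgroup is in $\mathcal T$.
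\end{definition}

\begin{theorem}\label{iso}
Let $\Gamma\in\mathcal C$ be an MF group with a $\gamma$-element. Then $\ua:QR(\Gamma)\to LK^0_\Gamma(\EG)$ is a homeomorphic ring isomorphism.
\end{theorem}

This contains Willett's theorem, and makes no assumption on $C^*\Gamma$. The class $\mathcal C$ contains $\mathcal T$, and hence all poly-free groups. It also contains every group with a finite series of normal subgroups whose quotients have the Haagerup property. For instance, Theorem \ref{iso} applies to $\Z^2\rtimes SL_2(\Z)$, to all groups $F_m\rtimes F_n$, and to the pure braid groups, as these are residually finite and exact.

\begin{remark}
Besides \cite{W}, the closest earlier results are as follows. Dadarlat and Glebe \cite{DG} treat torsion-free amenable groups. Weinberger, Wu and Yu \cite{WWY} introduce the equivariant invariant $\ua$ and prove a version of Willett's theorem that allows torsion; their proof uses the work of Higson and Kasparov \cite{HK} on the Haagerup property. Bunke \cite{Bu} identifies $QR(\Gamma)$ with the Hausdorff quotient of $E_0(C^*\Gamma,\C)$ when $C^*\Gamma$ lies in a class generated by nuclear quasidiagonal algebras. This covers $F_2\times F_2$, for which the LLP fails \cite{Io,Ro}. The idea of combining a $\gamma$-element with finite-dimensional approximation to \emph{produce} quasi-representations comes from work of Dadarlat \cite{Da} and Kubota \cite{Ku}.
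\end{remark}

\begin{remark}
The MF hypothesis cannot be dropped from Theorem \ref{split}, and some restriction on torsion is needed in Theorem \ref{completion}: see Remarks \ref{mf needed} and \ref{tor needed}. We do not know if the $\gamma$-element can be dispensed with. Nor do we know if $e=1$ for every MF group with $\gamma=1$.
\end{remark}

\subsection{Methods}

Theorem \ref{split} is an analogue of Kasparov's splitting of $KK^\Gamma(\C,\C)$ by the $\gamma$-element \cite{Ka}. We do not compare $QR(\Gamma)$ with the $K$-homology of $C^*\Gamma$, and this is why no lifting property appears. Instead we use the $K$-theory of algebras of asymptotically invariant compact operators. This is a sequential form of the controlled $KK$-theory of Willett and Yu \cite{WY}. Such $K$-theory classes give quasi-representations whenever the ambient representation can be modelled locally in finite dimensions. For the regular representation, this needs only that $\Gamma$ is MF.

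For Theorem \ref{iso} we need models for all unitary representations. We obtain them by joining the trivial representation to the regular one through a finite chain of almost equivariant maps. The main point is that if such chains can reach a mixing representation, then they can reach the regular representation (Proposition \ref{damp}).

\subsection{Outline of the paper}

Section \ref{asy sec} describes $QR(\Gamma)$ and $\ua$ in terms of sequences, and Section \ref{ind sec} introduces finite-dimensional models. Theorems \ref{split} and \ref{completion} are proved in Sections \ref{split sec} and \ref{comp sec}. Section \ref{chain sec} constructs chains, and Section \ref{iso sec} proves Theorem \ref{iso}.

\section{Asymptotic representations and vector bundles}\label{asy sec}

Throughout, $\Gamma$ is a countable group and Hilbert spaces are separable. We write $\lambda$ for the left regular representation, and $\lambda^\infty$ for $\lambda\otimes1$ on $\HH:=\ell^2\Gamma\otimes\ell^2$. By Fell absorption, $\lambda^\infty\otimes\pi\cong\lambda^\infty$ for every non-zero unitary representation $\pi$. For $C^*$-algebras $C_n$, put $(C_n)_\infty:=\prod C_n/\bigoplus C_n$. The following standard fact will be used often.

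\begin{lemma}\label{conj}
Let $f:A\to B$ be a $*$-homomorphism. Let $v$ be an element of a $C^*$-algebra containing $B$ such that $vf(a)\in B$ and $v^*vf(a)=f(a)$ for all $a$. Then $vf(\cdot)v^*:A\to B$ is a $*$-homomorphism that induces the same map on $K$-theory as $f$.
\end{lemma}

\begin{proof}
The two maps are the diagonal corners of the $*$-homomorphism $M_2(A)\to M_2(B)$ obtained by conjugating $\mathrm{id}\otimes f$ by $\mathrm{diag}(1,v)$.
\end{proof}

\begin{definition}
An \emph{asymptotic representation} $\rho$ is a sequence of unital maps $\rho_n:\Gamma\to U(H_n)$ with $\|\rho_n(gh)-\rho_n(g)\rho_n(h)\|\to0$ for all $g,h$. It is \emph{finite} if each $H_n$ is finite-dimensional. Unitary representations are regarded as constant sequences.

Finite asymptotic representations $\phi,\psi$ are \emph{equivalent} if there are unitaries $u_n$, defined for large $n$, with $\|u_n\phi_n(g)u_n^*-\psi_n(g)\|\to0$ for all $g$. Let $\RR$ be the Grothendieck ring of the equivalence classes. The \emph{shift} is the operation that replaces the index $n$ by $n+1$.
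\end{definition}

\begin{lemma}\label{const}
The ring $QR(\Gamma)$ is canonically the subring of shift-invariant elements of $\RR$. Such elements are unchanged on passing to a subsequence.
\end{lemma}

\begin{proof}
We claim that $[\phi]=[\psi]$ in $\RR$ if and only if, for each $(S,\epsilon)$, we have $[\phi_n]=[\psi_n]$ in $K_\epsilon(S)$ for large $n$. One direction is clear. For the other, let $(S_n,\epsilon_n)$ be a cofinal sequence that grows slowly enough for equality to hold in $K_{\epsilon_n}(S_n)$ for large $n$. The summands that witness these equalities, extended by $1$ off $S_n$, form a finite asymptotic representation $\theta$ with $\phi\oplus\theta$ equivalent to $\psi\oplus\theta$.

Thus $[\phi]-[\psi]$ is shift-invariant exactly when $[\phi_n]-[\psi_n]$ is eventually constant in each $K_\epsilon(S)$, and it is then determined by these eventual values. Every element of $QR(\Gamma)$ arises in this way, by choosing representatives along a cofinal sequence. Both products are given by tensor product.
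\end{proof}

\begin{definition}
For an asymptotic representation $\rho$ and a $\Gamma$-$C^*$-algebra $C$, let $\D(\rho;C)$ be the fixed point algebra of the action $(g\otimes\Ad\rho_n(g))_n$ on $(C\otimes\K(H_n))_\infty$. Put $\D(\rho):=\D(\rho;\C)$. We view $\D(\rho;C)$ as a corner of $\D(\rho\oplus\rho';C)$. If $\phi$ is finite, $1_\phi$ denotes the unit of $\D(\phi)$.
\end{definition}

A \emph{proper space} will be a second countable locally compact Hausdorff space $X$ with a proper $\Gamma$-action. It is \emph{cocompact} if $X/\Gamma$ is compact. A proper space has a \emph{cut-off function}: a continuous $c\geq0$, compactly supported on each closed cocompact subspace, whose translates $c_g(x):=c(g^{-1}x)$ satisfy $\sum_gc_g^2=1$.

For cocompact $X$, let $C^X$ be the $C^*$-algebra of equivariant continuous functions $X\to C$, and let $K^0_\Gamma(X)$ be the Grothendieck ring of equivariant vector bundles. Using $c$, every such bundle embeds in $X\times\HH$, so we identify bundles with projections in $\K(\HH)^X$. If $Y$ is a finite proper $\Gamma$-CW complex, this gives an isomorphism $K^0_\Gamma(Y)\cong K_0(\K(\HH)^Y)$; see \cite[Section 3]{LO} and \cite[Section 6]{EM}. By the universal property of $\EG$, a class $y\in LK^0_\Gamma(\EG)$ has a pullback $y_X\in K^0_\Gamma(X)$ for each cocompact $X$, and these pullbacks are compatible with all equivariant maps.

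Let $\rho$ be an asymptotic representation. Regard each $H_n$ as a subspace of $\ell^2$, and define isometries
\begin{equation}\label{w}
w_n(x):H_n\to\HH,\qquad \xi\mapsto\sum_g c_g(x)\,\delta_g\otimes\rho_n(g)^*\xi .
\end{equation}
For each $k\in\Gamma$ we have
\begin{equation}\label{w eq}
\lambda^\infty(k)w_n(k^{-1}x)\rho_n(k)^*-w_n(x)\to0
\end{equation}
uniformly on compact subsets of $X$. If $X$ is cocompact, define
$$
\kappa:\D(\rho)\to(\K(\HH)^X)_\infty,\qquad \kappa(a)_n(x):=\big(c_g(x)c_h(x)\,a_n\rho_n(g^{-1}h)\big)_{g,h\in\Gamma}.
$$
Then $\kappa(a)_n-w_na_nw_n^*\to0$ uniformly on compact sets. Norms in $\K(\HH)^X$ are attained on a fixed compact set, so $\kappa$ is a $*$-homomorphism. For finite $\phi$, lifting $\kappa(1_\phi)$ to a sequence of projections defines an additive map
$$
\alpha_X:\RR\to\prod\nolimits_n K^0_\Gamma(X)\Big/\bigoplus\nolimits_n K^0_\Gamma(X).
$$

\begin{proposition}
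The maps $\alpha_X$ are ring homomorphisms, independent of $c$ and natural in $X$. They induce a continuous ring homomorphism $\ua:QR(\Gamma)\to LK^0_\Gamma(\EG)$, whose composition with the pullback to $LK^0(B\Gamma)$ is $\alpha$.
\end{proposition}

\begin{proof}
If $c'$ is another cut-off function, the matrices $(c_gc'_h\phi_n(g^{-1}h))_{g,h}$ give a partial isometry between the two versions of $\kappa(1_\phi)$. Naturality follows, as cut-off functions pull back. The matrices
$$
\big(c_gc_kc_h\,\phi_n(g^{-1}h)\otimes\psi_n(k^{-1}h)\big)_{(g,k),h}
$$
give a partial isometry from $\kappa(1_{\phi\otimes\psi})$ to $\kappa(1_\phi)\otimes\kappa(1_\psi)$, so $\alpha_X$ is multiplicative. It commutes with the shift, so takes $QR(\Gamma)$ to constant sequences. This defines $\ua$.

The formula for $\kappa(1_\phi)_n$ involves a fixed finite set of values of $\phi_n$, and is Lipschitz in them with a constant independent of the dimension. So on $QR(\Gamma)$ the map $\alpha_X$ factors through some $K_\epsilon(S)$, which gives continuity. Finally, if the action is free, a partial isometry of the first kind identifies our projection with the one built in \cite[Section 2]{W} from a partition of unity on $X/\Gamma$.
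\end{proof}

\section{Finite-dimensional models}\label{ind sec}

In this section we turn classes in $K_0(\D(\rho))$ into elements of $\RR$. An operator $v$ between the spaces of $\pi$ and $\pi'$ is called \emph{$(S,\epsilon)$-equivariant} if $\|\pi'(s)v-v\pi(s)\|<\epsilon$ for all $s\in S$.

\begin{definition}
An asymptotic representation $\rho$ is \emph{matricial} if every sequence of finite rank projections $q_n$ on $H_n$ has a \emph{model}. This means a finite asymptotic representation $\sigma$ on spaces $V_n$, and contractions $v_n:H_n\to V_n$, such that
$$
\|\sigma_n(g)v_n-v_n\rho_n(g)\|\to0\ \text{ for all }g,\qquad \|(1-v_n^*v_n)q_n\|\to0 .
$$
\end{definition}

Finite asymptotic representations are matricial. The property is preserved by the shift, by finite direct sums, and by tensoring with a finite asymptotic representation. To show that a unitary representation is matricial, it suffices to find for each $S$, $\epsilon$ and finite rank projection $q$ an $(S,\epsilon)$-equivariant contraction $v$ into an $(S,\epsilon)$-representation with $\|(1-v^*v)q\|<\epsilon$.

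\begin{proposition}\label{index}
For matricial $\rho$ there are homomorphisms $\ind:K_0(\D(\rho))\to\RR$ with the following properties.
\begin{enumerate}[(i)]
\item They commute with the shift and with inclusions of direct summands.
\item For finite $\phi$, we have $\ind[1_\phi]=[\phi]$ and $\ind(z\otimes1_\phi)=\ind(z)[\phi]$.
\item For each $z\in K_0(\D(\rho))$ there are finite $\sigma,\phi,\psi$ such that $z=[1_\phi]-[1_\psi]$ in $K_0(\D(\rho\oplus\sigma\oplus\phi\oplus\psi))$.
\item For a finite proper $\Gamma$-CW complex $Y$, we have $\alpha_Y\circ\ind=\kappa_*$.
\end{enumerate}
\end{proposition}

\begin{proof}
First let $\sigma$ be finite, and let $p\in M_k(\D(\sigma))$ be a projection. Lift it to projections $p_n$. The compressions of $\sigma_n^{\oplus k}$ by $p_n$ are asymptotically unitary and multiplicative, so polar decomposition gives a finite asymptotic representation $\sigma_p$. Equivalent projections give equivalent results. We set $\ind[p]:=[\sigma_p]$.

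In general, $z$ is the image of some $z_0\in K_0(A)$ with $A\subseteq\D(\rho)$ separable. There is a sequence $q$ of finite rank projections with $qa=a$ for all $a\in A$. A model $(\sigma,v)$ for $q$ gives a $*$-homomorphism $\Ad v:A\to\D(\sigma)$, and we set $\ind z:=\ind((\Ad v)_*z_0)$. A second model $(\sigma',v')$ gives the same class in $K_0(\D(\sigma\oplus\sigma'))$, by Lemma \ref{conj} applied to $v'v^*$. Independence of $A$ and $z_0$ follows from continuity of $K$-theory.

Parts (i) and (ii) follow by shifting, adding and tensoring models. For (iii), write $(\Ad v)_*z_0=[p]-[p']$, take $\phi=\sigma_p$ and $\psi=\sigma_{p'}$, and use Lemma \ref{conj}. Part (iv) follows from (iii), as $\kappa_*$ also commutes with inclusions of summands.
\end{proof}

Next we record a uniform version of the existence of quasicentral approximate units. The inequality in line \eqref{dom} is not needed until Section \ref{chain sec}.

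\begin{lemma}\label{thick}
Given $(S,\epsilon)$, there are a finite set $F\subseteq\Gamma$ and a constant $C$ with the following property. For every unitary representation $\pi$ and finite rank positive contraction $h$ on its space, there is an $(S,\epsilon)$-equivariant finite rank positive contraction $\Theta h$ such that $\|(1-(\Theta h)^2)h\|<\epsilon$ and
\begin{equation}\label{dom}
\|(\Theta h)\pi(g)(\Theta h)\|\leq C\max_{a,b\in F}\|h\pi(agb)h\|\quad\text{for all }g\in\Gamma.
\end{equation}
\end{lemma}

\begin{proof}
Work in the universal unital $C^*$-algebra generated by a unitary representation of $\Gamma$ and a positive contraction $h$. For finite symmetric $F$, put $x_F:=\sum_{a\in F}ah^2a^{-1}$. The elements $x_F(x_F+\delta)^{-1}$, with $\delta>0$, form an approximate unit for the ideal generated by $h$. By \cite[Theorem 1]{Ar}, some convex combination $u$ of them satisfies $\|[u,s]\|<\epsilon$ for $s\in S$, and $\|(1-u^2)h\|<\epsilon$. Moreover $u^2\leq u\leq C_0x_F$ for some $C_0$ and $F$.

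Let $\Theta h$ be the image of $u$ under the representation determined by $(\pi,h)$. Let $R$ be the row $(\pi(a)h)_{a\in F}$. Then $(\Theta h)^2\leq C_0RR^*$, so $\Theta h=Rz$ for some $z$ with $\|z\|^2\leq C_0$. Hence $\Theta h$ has finite rank, and \eqref{dom} holds with $C=C_0|F|$.
\end{proof}

\begin{lemma}\label{reg}
If $\Gamma$ is MF, then $\lambda^\infty$ is matricial.
\end{lemma}

\begin{proof}
Consider the pointwise limits of functions $g\mapsto\langle\xi_n,\sigma_n(g)\xi_n\rangle$, with $\sigma$ finite and $\xi_n$ unit vectors. This set contains $1$, and is closed under convex combinations, products and pointwise limits. As $\Gamma$ is MF, for each $g\neq1$ it contains some $f_g$ with $f_g(g)\neq1$, and so with $|1+f_g(g)|<2$. Taking products of high powers of the functions $(1+f_g)/2$, we see that it contains $\delta_1$. Fix $\sigma$ and $(\xi_n)$ with this limit.

Given $S\ni1$, $\epsilon$ and $q$, let $u=\Theta q$. After a small perturbation, $u$ is supported on $\ell^2(F)\otimes\C^k$ for some finite $F$ and $k$. Define $W_n$ on $\ell^2(SF)\otimes\C^k$ by $\delta_g\otimes\zeta\mapsto\sigma_n(g)\xi_n\otimes\zeta$. Then $W_n^*W_n\to1$, and $((\sigma_n(s)\otimes1)W_n-W_n\lambda^\infty(s))u\to0$ for $s\in S$. So $v=W_nu/\|W_n\|$ has the required properties for large $n$.
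\end{proof}

\section{The $\gamma$-element and the splitting}\label{split sec}

In this section we prove Theorem \ref{split}. Let $\Gamma$ be MF, and let $\gamma=\eta\otimes_Pd$ be a $\gamma$-element, with $\eta\in KK^\Gamma(\C,P)$ and $d\in KK^\Gamma(P,\C)$. Properness of $P$ means that $C_0(Z)$ acts on it centrally, equivariantly and non-degenerately, for some proper space $Z$. We start by putting $\eta$ and $d$ into a standard form.

\begin{lemma}
After replacing $P$ by a Morita equivalent proper algebra:
\begin{enumerate}[(i)]
\item $\eta$ is represented by a multiplier $T$ of $P$ that is unitary and $\Gamma$-invariant modulo $P$;
\item $d$ is represented by two equivariant $*$-homomorphisms $\mu^\pm:P\to\B(\HH)$ with $\mu^+(a)-\mu^-(a)$ compact for all $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Represent $\eta$ by an operator $\E^+\to\E^-$ between Hilbert $P$-modules. Adding the identity operator of $\E:=(\E^+\oplus\E^-\oplus P)^\infty$ makes both modules isomorphic to the full module $\E$. Now replace $P$ by $\K(\E)$.

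Represent $d$ by non-degenerate covariant representations $\nu^\pm$ on $H^\pm$ and a contraction $F:H^+\to H^-$. Let $c$ be a cut-off function on $Z$. The isometries $\xi\mapsto\sum\delta_g\otimes c_g\xi$ and Fell absorption show that $H^\pm$ embed equivariantly in $\HH$. The contraction $\sum_gc_g\,g(F)\,c_g$ is an invariant, locally compact perturbation of $F$, so we may assume that $F$ is invariant. Then
$$
W:=\begin{pmatrix}F&(1-FF^*)^{1/2}\\-(1-F^*F)^{1/2}&F^*\end{pmatrix}
$$
is an invariant unitary. Take $\mu^+=\nu^+\oplus0$ and $\mu^-=W^*(\nu^-\oplus0)W$, and add to both the zero representation of $P$ on $\HH$.
\end{proof}

For each $\rho$, the pair $\mu^\pm$ defines a quasi-homomorphism, and hence a map
$$
\mu_*:K_0(\D(\rho;P))\to K_0(\D(\rho;\K(\HH)))=K_0(\D(\lambda^\infty\otimes\rho)).
$$
Next we follow the idea of the Connes-Higson construction \cite{CH}. Let $(u_n)$ be an approximate unit for $P$ with $\|g(u_n)-u_n\|\to0$ for all $g$. The sequence $((1-u_n)T)_n$ lies in $\D(1;M(P))$, and is unitary modulo the ideal $\D(1;P)$. Let
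\begin{equation}\label{beta}
\beta\in K_0(\D(1;P))
\end{equation}
be its index. Modulo the ideal, the sequence does not depend on $(u_n)$. So $\beta$ is shift-invariant, and $e_0:=\ind\mu_*\beta$ lies in $QR(\Gamma)$.

We now multiply $\beta$ by a class $y\in LK^0_\Gamma(\EG)$. For a sequence $U=(U_n)$ of relatively compact open subsets of $Z$, let $A_U\subseteq\D(1;P)$ consist of the elements that have a representative with $a_n\in C_0(U_n)P$. The algebra $\D(1;P)$ is the directed union of the $A_U$. Put $X_n:=\Gamma\overline{U_n}$. A sequence of bundles $E_n\in\K(\HH)^{X_n}$ gives a $*$-homomorphism
$$
m_E:A_U\to\D(\lambda^\infty;P),\qquad a\mapsto((a_n\otimes1)E_n)_n .
$$
Here $E_n$ acts as a multiplier through any bounded continuous extension to $Z$. By Lemma \ref{conj}, $(m_E)_*$ depends only on the isomorphism classes of the $E_n$, and it is additive in them. Write $y_{X_n}=[E_n]-[E'_n]$. Then $(m_E)_*-(m_{E'})_*$ depends only on $y$, and is compatible with enlarging $U$. Passing to the limit over $U$ gives a homomorphism $K_0(\D(1;P))\to K_0(\D(\lambda^\infty;P))$, which we write as $z\mapsto yz$. It commutes with the shift. We may therefore define
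$$
s:LK^0_\Gamma(\EG)\to QR(\Gamma),\qquad s(y):=\ind\mu_*(y\beta).
$$
For the next two proofs, fix $U$ such that $\beta$ comes from $K_0(A_U)$.

\begin{lemma}\label{left}
For all $x\in QR(\Gamma)$, we have $s(\ua(x))=e_0x$.
\end{lemma}

\begin{proof}
Write $x=[\phi]-[\psi]$. Let $w_n$ be the isometries of line \eqref{w} for $\phi$ and a cut-off function on $Z$. By Lemma \ref{const} we may pass to a subsequence of $(\phi_n,\psi_n)$ while keeping $U$ fixed. In this way we arrange that there are bundles $E_n,E_n'$ on $X_n$ with the following properties.
\begin{enumerate}[(a)]
\item $\ua(x)_{X_n}=[E_n]-[E_n']$.
\item $\|w_nw_n^*-E_n\|<1/n$ on $\overline{U_n}$.
\item The expression in line \eqref{w eq} has norm less than $1/n$ on $\overline{U_n}$, for the first $n$ elements $k$ in an enumeration of $\Gamma$.
\item The analogues of (b) and (c) hold for $\psi$ and $E'_n$.
\end{enumerate}
For $a\in A_U$, property (c) shows that $w(a\otimes1_\phi)$ lies in $\D(\phi\oplus\lambda^\infty;P)$. Property (b) shows that $w(a\otimes1_\phi)w^*=m_E(a)$. Applying Lemma \ref{conj} to $\phi$ and to $\psi$, we get
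$$
\ua(x)\beta=\beta\otimes1_\phi-\beta\otimes1_\psi\quad\text{in }K_0(\D(\phi\oplus\psi\oplus\lambda^\infty;P)).
$$
Now apply $\ind\circ\mu_*$, and use Proposition \ref{index}(i) and (ii).
\end{proof}

\begin{lemma}\label{right}
For all $y\in LK^0_\Gamma(\EG)$, we have $\ua(s(y))=\ua(e_0)y$. Moreover, $\ua(e_0)$ is invertible.
\end{lemma}

\begin{proof}
Fix a finite proper $\Gamma$-CW complex $Y$ with cut-off function $c$. For a $\Gamma$-$C^*$-algebra $C$, define
$$
\av:\D(1;C)\to(C^Y)_\infty,\qquad \av(a)_n(t):=\sum_gc_g(t)^2g(a_n).
$$
As $\av(a)_n(t)-a_n\to0$ uniformly on compact sets, this is a $*$-homomorphism. It is natural in $C$, so commutes with $\mu_*$. If $C=\K(\HH)$ or $\K(\HH\otimes\HH)$, the isometry $w$ of line \eqref{w} is exactly equivariant, and $\kappa(a)=w\av(a)w^*$. So Lemma \ref{conj} and Proposition \ref{index}(iv) give
\begin{equation}\label{av eq}
\alpha_Y(e_0)=\mu_*\av_*\beta,\qquad \alpha_Y(s(y))=\mu_*\av_*(y\beta).
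\end{equation}

For $a\in A_U$, the function $\av(a)_n$ is supported in the cocompact subspace
$$
W_n:=\Gamma\cdot(\mathrm{supp}(c)\times\overline{U_n})\subseteq Y\times X_n .
$$
So a sequence of bundles $G_n$ on $W_n$ defines a $*$-homomorphism
$$
A_U\to((P\otimes\K(\HH))^Y)_\infty,\qquad a\mapsto((\av(a)_n\otimes1)G_n)_n .
$$
As before, its effect on $K$-theory depends only on the classes $[G_n]\in K^0_\Gamma(W_n)$, and is additive in them. Apply this to the classes $y_{W_n}$. Regarding them as pulled back from $X_n$, we see that $\beta$ is sent to $\av_*(y\beta)$. Regarding them as pulled back from $Y$, we see that $\beta$ is sent to $\av_*(\beta)\otimes y_Y$. Since $\mu_*$ commutes with tensoring by bundles on $Y$, line \eqref{av eq} gives $\alpha_Y(s(y))=\alpha_Y(e_0)y_Y$.

Now take $Y=\Gamma/F$ for a finite subgroup $F$, with $c$ supported at the identity coset. Then $C^Y$ is the fixed point algebra $C^F$, and $\av$ is averaging over $F$. By naturality of the index map, $\av_*\beta$ is the constant sequence given by the index in $K_0(P^F)$ of the $F$-average of $T$. This index represents the restriction of $\eta$ to $F$. So $\alpha_Y(e_0)\in R(F)$ is the restriction of $\eta\otimes_Pd$, which is $1$.

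For general $Y$, it follows that $\alpha_Y(e_0)-1$ vanishes on the zero-skeleton. It is thus nilpotent, by the usual argument with the skeletal filtration. Hence $\ua(e_0)$ is invertible in each $K^0_\Gamma(Y)$, and so in the inverse limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
By Lemma \ref{right}, $\ua$ is surjective. Choose $f$ with $\ua(f)=\ua(e_0)^{-1}$, and put $e:=e_0f=s(\ua(f))$. Then $\ua(e)=1$. If $\ua(x)=0$, Lemma \ref{left} gives $ex=f\,s(\ua(x))=0$. In particular $e(1-e)=0$. So $e$ is idempotent, and $\ker\ua=(1-e)QR(\Gamma)$.

Each $K_\epsilon(S)$ is countable, since stable equivalence classes are open in a separable space. Each $K^0_\Gamma(Y)$ is countable too, and both inverse limits can be taken along sequences. So $\ua$ restricts to a continuous bijective homomorphism of Polish groups $e\,QR(\Gamma)\to LK^0_\Gamma(\EG)$. It is a homeomorphism by the open mapping theorem.

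Finally, let $p\in C^*\Gamma$ be the Kazhdan projection of an infinite subgroup with property (T). An asymptotic representation $\rho$ defines a $*$-homomorphism $C^*\Gamma\to(\B(H_n))_\infty$, and $\rho(p)$ commutes with $\D(\rho)$. The $*$-homomorphism $a\mapsto a\rho(p)$ therefore induces a rank map $K_0(\D(\rho))\to\prod\Z/\bigoplus\Z$, compatible with inclusions of summands. By Proposition \ref{index}(iii), for matricial $\rho$ this map is $r\circ\ind$, where $r$ is defined on $\RR$ by $r[\phi]:=\mathrm{rank}\,\phi(p)$. Now $e$ is the index of a class for $\rho=\lambda^\infty\otimes\lambda^\infty$, and $\lambda(p)=0$. So $r(e)=0$, whereas $r(1)=1$.
\end{proof}

\begin{remark}\label{mf needed}
There are exact groups that are not MF. An example is $\Z/2\wr_{L/\Lambda}L$, where $\Lambda=\Z^3\rtimes SL_3(\Z)$ and $L$ is the affine group generated by $\Lambda$ and dilation by $2$; see \cite[Section A.2]{FSS} and the references there. The free product $G$ of such a group with $\Z$ has an element $g$ of infinite order with $\phi_n(g)\to1$ for every finite $\phi$. The group $\Gamma=\langle G,t\mid tg=gt\rangle$ is exact, so has a $\gamma$-element. A model for $\EG/\Gamma$ is obtained from $(\underline EG/G)\vee S^1$ by attaching one two-cell, and so maps to $S^2$. The pullback of the Bott class is non-zero on the torus $B\langle g,t\rangle$, while classes from $QR(\Gamma)$ restrict there to multiples of $1$. So $\ua$ is not surjective.
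\end{remark}

\section{Completion at the augmentation ideal}\label{comp sec}

In this section we deduce Theorem \ref{completion}. For groups with torsion we use the completion theorem of L\"uck and Oliver \cite[Theorem 4.3]{LO}. It says that if $Y$ is a finite proper $\Gamma$-CW complex, and $J\subseteq K^0_\Gamma(Y)$ is the ideal of classes of rank zero, then
$$
\{K^0_\Gamma(Y)/J^n\}_n\to\{K^0((E\Gamma\times_\Gamma Y)^{(n-1)})\}_n
$$
is an isomorphism of pro-groups.

\begin{proof}[Proof of Theorem \ref{completion}]
Put $L:=LK^0_\Gamma(\EG)$, and let $J$ be its ideal of classes of rank zero. By Theorem \ref{split}, $QR(\Gamma)\cong L\times N$ as topological rings, where $N=(1-e)QR(\Gamma)$. The ideal $I$ corresponds to $J\times N$. As $N$ has a unit, $I^n$ corresponds to $J^n\times N$. Hence $\widehat{QR}(\Gamma)\cong\varprojlim L/\overline{J^n}$.

If $\EG$ is finite, then $L=K^0_\Gamma(\EG)$ is discrete. Also, $E\Gamma\times_\Gamma\EG$ is homotopy equivalent to a model for $B\Gamma$ with finite skeleta. The result follows from the theorem of L\"uck and Oliver. Note that in this case the ideals $I^n$ are already closed.

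If $\Gamma$ is torsion-free, then $L=LK^0(B\Gamma)$. The ideal $\overline{J^n}$ restricts to zero on each finite subcomplex of dimension less than $n$. So $\bigcap_nJ^n=0$, which gives the claim about the kernel. Moreover, the restriction maps define a continuous left inverse to the canonical map $L\to\varprojlim L/\overline{J^n}$. That map has dense image in a Hausdorff space, so the left inverse is also a right inverse.
\end{proof}

\begin{remark}\label{tor needed}
The conclusion of Theorem \ref{completion} fails for $\Gamma=\Z[1/3]\times\Z\times\Z/2$. The classifying space of $\Z[1/3]\times\Z$ is a telescope of tori, and the connecting maps multiply the Bott class by $3$. Hence $L=R(\Z/2)$, with completion $\Z\oplus\Z_2$. As $3$ is invertible in the $2$-adic integers $\Z_2$, the Bott class contributes a further summand $\Z_2$ to $LK^0(B\Gamma)$.
\end{remark}

\section{Chains of representations}\label{chain sec}

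In this section we show that every unitary representation of an MF group in $\mathcal C$ is matricial. No $K$-theory is used.

\begin{definition}
An \emph{$(S,\epsilon)$-chain} consists of unitary representations $(\pi_i,H_i)$ for $0\leq i\leq k$, with $\pi_0$ the trivial representation on $\C$, and of $(S,\epsilon)$-equivariant finite rank contractions $v_i:H_{i-1}\to H_i$, called \emph{links}. With $v_0:=1$, we require that
$$
\|(1-v_i^*v_i)v_{i-1}\|<\epsilon\quad\text{for }1\leq i\leq k.
$$
The chain \emph{ends in} $\pi_k$. We say that $\Gamma$ has the \emph{chain property} if for each $(S,\epsilon)$ there is an $(S,\epsilon)$-chain that ends in a multiple of $\lambda$.
\end{definition}

The next argument adapts Voiculescu's proof of the homotopy invariance of quasidiagonality \cite{Vo}.

\begin{proposition}\label{glue}
If $\Gamma$ is MF and has the chain property, then every unitary representation $(\pi,H)$ of $\Gamma$ is matricial.
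\end{proposition}

\begin{proof}
Fix $S$, a small $\epsilon$, and a finite rank projection $q$ on $H$. Take an $(S,\epsilon)$-chain ending in a multiple of $\lambda$, and let $\Theta$ be as in Lemma \ref{thick}. Put $w_0:=q$ and
$$
w_i:=v_i\otimes\Theta^iq:H_{i-1}\otimes H\to H_i\otimes H\qquad(1\leq i\leq k),
$$
where $\Theta^i$ is the $i$th iterate. The representation $\pi_k\otimes\pi$ is a multiple of $\lambda$. Lemma \ref{reg}, applied to the range projection of $w_k$, gives a contraction $w_{k+1}$ from its space to the space $V$ of an $(S,\epsilon)$-representation $\sigma$. The maps $w_1,\dots,w_{k+1}$ are $(S,2\epsilon)$-equivariant, and
\begin{equation}\label{nest}
\|(1-w_{i+1}^*w_{i+1})^{1/2}w_i\|^2\leq\|(1-w_{i+1}^*w_{i+1})w_i\|<2\epsilon\qquad(0\leq i\leq k).
\end{equation}

Let $L:=\bigoplus_{i=0}^kH_i\otimes H$, and let $\iota:L\to L\oplus V$ be the inclusion. Let $w:L\to L\oplus V$ be the weighted shift with entries $w_1,\dots,w_{k+1}$. Put
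$$
\Delta:=(1-w^*w)^{1/2},\qquad J:=\iota\Delta-w .
$$
The operator $\Delta\iota^*w$ is a weighted shift whose entries are estimated in line \eqref{nest}. So $\|J^*J-1\|\leq2\sqrt{2\epsilon}$. As $J-\iota$ has finite rank and $V$ is finite-dimensional, the projection $Q:=1-J(J^*J)^{-1}J^*$ has finite rank.

Let $\Pi:=\bigoplus_i(\pi_i\otimes\pi)\oplus\sigma$. The operator $w$ is $(S,2\epsilon)$-equivariant. By functional calculus, $\|[Q,\Pi(s)]\|$ for $s\in S$ is therefore bounded by a quantity that tends to zero with $\epsilon$ and is independent of $k$. So the unitary parts of the operators $Q\Pi(s)Q$ form a quasi-representation on $S$ with arbitrarily small defect. The restriction $v$ of $Q$ to $H=H_0\otimes H$ is almost equivariant. Finally, $\|J^*\iota q\|=\|\Delta q\|\leq\sqrt{2\epsilon}$, so $\|(1-v^*v)q\|$ also tends to zero with $\epsilon$.
\end{proof}

Recall that a unitary representation is \emph{mixing} if its matrix coefficients vanish at infinity. The Haagerup property says that there is a mixing representation with almost invariant vectors.

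\begin{proposition}\label{damp}
If there is an $(S,\epsilon)$-chain of positive length ending in a mixing representation $\tau$, then there is an $(S,2\epsilon)$-chain ending in a multiple of $\lambda$.
\end{proposition}

\begin{proof}
We run through the given chain many times, and show that the resulting matrix coefficients become summable in the limit.

Let $v_1,\dots,v_k$ be its links, and let $q$ be the range projection of $v_k$. Define finite rank positive contractions $h_j$ on the spaces $L_j$ of $\tau_j:=\tau^{\otimes j}$ by
$$
h_0:=1,\qquad h_{j+1}:=q\otimes\Theta^kh_j .
$$
The maps $v_i\otimes\Theta^ih_j$, for $1\leq i\leq k$, lead from $\tau_j$ to $\tau_{j+1}$, and the last of them equals $h_{j+1}(v_k\otimes1)$. By Lemma \ref{thick}, concatenating these gives an $(S,2\epsilon)$-chain ending in $\tau_j$, for any $j$.

Put $m(g):=\limsup_j\|h_j\tau_j(g)h_j\|\leq1$. Applying line \eqref{dom} $k$ times, we find a constant $C$ and a finite symmetric set $F\ni1$ such that
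$$
m(g)\leq C\,\|q\tau(g)q\|\max_{a,b\in F}m(agb)\quad\text{for all }g .
$$
Let $\theta:=1/(2|F|^2)$. As $\tau$ is mixing, $C\|q\tau(g)q\|\leq\theta$ outside some finite set $F_0$. By induction on $r\geq0$, we have $m\leq\theta^{r+1}$ outside $F^rF_0F^r$. Hence
$$
\sum_gm(g)\leq|F_0|\sum_{r\geq0}|F|^{2r}\theta^r<\infty .
$$

Let $B:=(\K(L_j))_\infty$, an ideal in $B':=(\B(L_j))_\infty$. Put $h:=(\Theta h_j)_j\in B$ and $t_g:=(\tau_j(g))_j\in B'$. One more use of line \eqref{dom} shows that $\sum_g\|ht_gh\|<\infty$. So the matrix $M:=(ht_{g^{-1}g'}h)_{g,g'}$ defines a positive element of $\B(\ell^2\Gamma)\otimes B$ that commutes with $\lambda$. The vector $\xi:=M^{1/2}(\delta_1\otimes1)$ lies in $\ell^2\Gamma\otimes B$, and satisfies $\langle\xi,\lambda(g)\xi\rangle=ht_gh$. Expanding inner products gives
$$
\langle\xi,\xi\rangle=h^2,\qquad\|\lambda(s)\xi-\xi t_s\|=\|t_sh-ht_s\|\leq\epsilon\quad(s\in S).
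$$
Truncate $\xi$ to a large finite subset of $\Gamma$, and lift it to finite rank contractions $\xi_j:L_j\to\ell^2\Gamma\otimes L_j$. For large $j$, the map $\xi_j$ is $(S,2\epsilon)$-equivariant from $\tau_j$ to $\lambda\otimes1$, and $\|(1-\xi_j^*\xi_j)h_j\|<2\epsilon$. It can therefore be appended to the chain ending in $\tau_j$.
\end{proof}

\begin{lemma}\label{tree}
Let $K\in\mathcal T$ be a subgroup of $\Gamma$. If there is an $(S,\epsilon)$-chain for $\Gamma$ ending in $\ell^2(\Gamma/K)\oplus\pi$, then there is one of positive length ending in $\tau\oplus\pi$ with $\tau$ mixing.
\end{lemma}

\begin{proof}
Suppose that a chain ends in $\pi_k$. Let $u$ be obtained from the range projection of $v_k$ by Lemma \ref{thick}, applied to $(S,\epsilon/2)$. If $W$ is an isometry into a representation $\pi'$, and $\|(\pi'(s)W-W\pi_k(s))u\|<\epsilon/2$ for $s\in S$, then $Wu$ is a further link.

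For a representation $\omega$ of $K$, realize $\Ind_K^\Gamma\omega$ on $\ell^2(\Gamma/K)\otimes H_\omega$ using fixed coset representatives. We obtain three operations on chains, each leaving the summand $\pi$ alone.
\begin{enumerate}[(a)]
\item We can pass from $\ell^2(\Gamma/K)$ to $\Ind\omega$ if $\omega$ has a unit vector $\Omega$ that is sufficiently close to invariant on a sufficiently large finite subset of $K$. Indeed, take $W\delta_z=\delta_z\otimes\Omega$, and use that $u$ has finite rank.
\item We can pass from $\Ind\omega$ to $\Ind\omega'$ if $\sup_{g\in K}\|\omega(g)-\omega'(g)\|<\epsilon/2$. Indeed, take $W=1$.
\item We can discard all but finitely many terms of a direct sum in which the chain ends, by a small perturbation of the last link.
\end{enumerate}

We now use induction on the construction of $\mathcal T$. If $K$ has the Haagerup property, apply (a) with $\omega$ mixing. Then $\Ind\omega$ is mixing too.

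Suppose that $K$ acts on a tree with vertex set $V$ and base vertex $o$, and that the lemma holds for the vertex stabilizers $K_v$. We use the representations of Pimsner and Valette, as described in \cite[Section 1]{GH}. These form a holomorphic family $(\omega_z)_{|z|<1}$ of representations of $K$ on $\ell^2V$, unitary for real $z$, such that $\omega_0$ is the permutation representation and
$$
\langle\delta_o,\omega_z(g)\delta_o\rangle=z^{\mathrm{dist}(o,go)},\qquad\|\omega_z(g)\|\leq4(1-|z|)^{-1}.
$$
By (a) we can pass to $\Ind\omega_t$ for some $t\in(0,1)$. By Cauchy's estimate, $z\mapsto\omega_z(g)$ is Lipschitz on $[0,t]$, uniformly in $g\in K$. So finitely many uses of (b) bring us to $\Ind\omega_0$, which is a direct sum of representations $\ell^2(\Gamma/K_v)$. By (c) we may assume that the sum is finite. Now apply the inductive hypothesis to each summand in turn.
\end{proof}

\begin{proposition}\label{class chain}
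Every group in $\mathcal C$ has the chain property.
\end{proposition}

\begin{proof}
The trivial group has it. Suppose that $\Gamma/N$ has it, with $N\in\mathcal T$. Pulling back chains and using operation (c) above, we get for each $(S,\epsilon)$ a chain for $\Gamma$ ending in a finite multiple of $\ell^2(\Gamma/N)$. Apply Lemma \ref{tree} to each summand, and then Proposition \ref{damp}.
\end{proof}

\section{Back to the uncompleted homomorphism}\label{iso sec}

In this section we combine the previous results with the equality $\gamma=1$ to prove Theorem \ref{iso}.

\begin{proposition}\label{crit}
Suppose that $\Gamma$ is MF, that $1\in KK^\Gamma(\C,\C)$ is a $\gamma$-element, and that every unitary representation of $\Gamma$ is matricial. Then $e=1$.
\end{proposition}

\begin{proof}
We use the notation of Section \ref{split sec} with $\gamma=1$. It suffices to show that $e_0=1$, since Lemma \ref{left} then implies that $\ua$ is injective.

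For a countably generated equivariant Hilbert module $\E$ over a separable $\Gamma$-$C^*$-algebra $C$, write $\D[\E]:=\D(1;\K(\E))$. Let $\mathcal F(C)$ be the direct limit of the groups $K_0(\D[\E])$ under inclusions of direct summands. By Lemma \ref{conj}, the choice of inclusion does not matter. Interior tensor product makes $\mathcal F$ functorial for equivariant $*$-homomorphisms and Morita equivalences. The canonical map $K_0(\D(1;C))\to\mathcal F(C)$ is natural, again by Lemma \ref{conj}.

The construction in line \eqref{beta} applies to any operator on $\E$ that is unitary and invariant modulo $\K(\E)$. It is additive, vanishes on degenerate cycles, and is invariant under operator homotopy. These relations define equivariant $KK$-theory \cite[Remarques 5.11]{BS}. We thus get a natural map $b:KK^\Gamma(\C,C)\to\mathcal F(C)$ with $b(\eta)=\beta$. We claim that
\begin{equation}\label{prod}
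\mu_*\beta=b(\eta\otimes_Pd)\quad\text{in }\mathcal F(\K(\HH))=\mathcal F(\C).
\end{equation}

Write $\K:=\K(\HH)$ and $C:=\{(a,x)\in P\oplus\B(\HH)\mid x-\mu^+(a)\in\K\}$. There is an extension
$$
0\to\K\xrightarrow{\ \iota\ }C\to P\to0
$$
with equivariant splittings $j^\pm(a)=(a,\mu^\pm(a))$. By naturality of $b$, the map $\iota_*$ sends both sides of \eqref{prod} to $j^+_*\beta-j^-_*\beta$. So it suffices to show that $\iota_*$ is injective on $\mathcal F(\K)$.

For a Hilbert $C$-module $\E$, put $\overline\E:=\E\otimes_CP$. The sequence
$$
0\to\D[\E\K]\to\D[\E]\to\D[\overline\E]\to0
$$
is exact. For surjectivity, multiply arbitrary bounded lifts by $1-u_n$, where $u_n$ is chosen far enough along an asymptotically invariant approximate unit of $\K(\E\K)$. Thus an element of the kernel of $\iota_*$ has the form $\partial x$, for some $\E$ and some $x\in K_1(\D[\overline\E])$. The module $\E':=\overline\E\otimes_{j^+}C$ has the same quotient $\overline\E$, and its sequence splits. The two corner inclusions $\D[\overline\E]\to\D[\overline\E\oplus\overline\E]$ agree on $K_1$. So in the sequence for $\E\oplus\E'$ we may compute $\partial x$ in the second summand, where it is zero. This proves \eqref{prod}.

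As all unitary representations are matricial, $\ind$ is defined on $\mathcal F(\C)$. The class $b(1)$ is that of the unit of $\D(1)$. Hence $e_0=\ind\mu_*\beta=\ind b(1)=1$.
\end{proof}

The last ingredient consists of known permanence properties of the strong Baum-Connes conjecture.

\begin{lemma}\label{gamma one}
If $\Gamma\in\mathcal C$ has a $\gamma$-element, then $1$ is a $\gamma$-element.
\end{lemma}

\begin{proof}
For a countable group $G$, let $\mathcal L_G\subseteq KK^G$ be the localizing subcategory generated by the algebras induced from finite subgroups. We use the following facts from \cite{MN}. It is a tensor ideal, contains the proper algebras, and is preserved by restriction and induction. A morphism in $\mathcal L_G$ that is invertible over each finite subgroup is invertible.

We claim that $\C\in\mathcal L_G$, or equivalently $\mathcal L_G=KK^G$, for all $G\in\mathcal C$. For groups with the Haagerup property, this is the theorem of Higson and Kasparov \cite{HK}. Suppose that $G$ acts on a tree without inversions. The Dirac and dual Dirac elements of the tree \cite{KS} have product $1$ by \cite{JV}. So $\C$ lies in the localizing subcategory generated by algebras induced from vertex and edge stabilizers; see also \cite{Tu99}. This gives the claim for $\mathcal T$.

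Now let $G\to Q$ be as in Definition \ref{classes}, and assume the claim for $Q$. Pulling back, $\C$ lies in the localizing subcategory of $KK^G$ generated by algebras induced from preimages of finite subgroups. These preimages are in $\mathcal T$, so the claim holds for $G$.

It follows that a $\gamma$-element $\gamma=\eta\otimes_Pd$ of $\Gamma$ is invertible. Hence $1=\eta\otimes_P(d\otimes\gamma^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iso}]
By Propositions \ref{class chain} and \ref{glue}, every unitary representation of $\Gamma$ is matricial. Lemma \ref{gamma one} and Proposition \ref{crit} give $e=1$. The result now follows from Theorem \ref{split}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} W. Arveson, Notes on extensions of $C^*$-algebras, \emph{Duke Math. J.} 44 (1977).

\bibitem{AS} M. Atiyah and G. Segal, Equivariant $K$-theory and completion, \emph{J. Differential Geom.} 3 (1969).

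\bibitem{BS} S. Baaj and G. Skandalis, $C^*$-alg\`ebres de Hopf et th\'eorie de Kasparov \'equivariante, \emph{$K$-Theory} 2 (1989).

\bibitem{Bu} U. Bunke, Group completion of representation spaces and $E$-theory, arXiv:2611.41291.

\bibitem{CH} A. Connes and N. Higson, D\'eformations, morphismes asymptotiques et $K$-th\'eorie bivariante, \emph{C. R. Acad. Sci. Paris} 311 (1990).

\bibitem{Da} M. Dadarlat, Obstructions to matrix stability of discrete groups, \emph{Adv. Math.} 384 (2021).

\bibitem{DG} M. Dadarlat and F. Glebe, preprint (2026), as described in \cite[Remark 1.2]{W}.

\bibitem{EM} H. Emerson and R. Meyer, Equivariant representable $K$-theory, \emph{J. Topol.} 2 (2009).

\bibitem{FSS} F. Fournier-Facio, R. Sauer and E. Schesler, Higher Brin-Thompson groups are Kazhdan, arXiv:2610.09524.

\bibitem{GH} E. Guentner and N. Higson, Weak amenability of CAT(0)-cubical groups, \emph{Geom. Dedicata} 148 (2010); arXiv:math/0702568.

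\bibitem{GHW} E. Guentner, N. Higson and S. Weinberger, The Novikov conjecture for linear groups, \emph{Publ. Math. IH\'ES} 101 (2005).

\bibitem{HK} N. Higson and G. Kasparov, $E$-theory and $KK$-theory for groups which act properly and isometrically on Hilbert space, \emph{Invent. Math.} 144 (2001).

\bibitem{Io} A. Ioana, Failure of the local lifting property for $C^*(\mathbb F_2\times\mathbb F_2)$, arXiv:2611.36797.

\bibitem{JV} P. Julg and A. Valette, $K$-theoretic amenability for $SL_2(\mathbb Q_p)$, and the action on the associated tree, \emph{J. Funct. Anal.} 58 (1984).

\bibitem{Ka} G. Kasparov, Equivariant $KK$-theory and the Novikov conjecture, \emph{Invent. Math.} 91 (1988).

\bibitem{KS} G. Kasparov and G. Skandalis, Groups acting on buildings, operator $K$-theory, and Novikov's conjecture, \emph{$K$-Theory} 4 (1991).

\bibitem{Ku} Y. Kubota, The relative Mishchenko-Fomenko higher index and almost flat bundles II, \emph{J. Noncommut. Geom.} 16 (2022).

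\bibitem{LO} W. L\"uck and B. Oliver, The completion theorem in $K$-theory for proper actions of a discrete group, \emph{Topology} 40 (2001).

\bibitem{MN} R. Meyer and R. Nest, The Baum-Connes conjecture via localisation of categories, \emph{Topology} 45 (2006).

\bibitem{Ro} J. Roydor, $C^*(\mathbb F_2\times\mathbb F_2)$ fails the local lifting property, arXiv:2611.31147.

\bibitem{Tu99} J.-L. Tu, The Baum-Connes conjecture and discrete group actions on trees, \emph{$K$-Theory} 17 (1999).

\bibitem{Tu04} J.-L. Tu, The gamma element for groups which admit a uniform embedding into Hilbert space, \emph{Oper. Theory Adv. Appl.} 153, Birkh\"auser.

\bibitem{Vo} D. Voiculescu, A note on quasi-diagonal $C^*$-algebras and homotopy, \emph{Duke Math. J.} 62 (1991).

\bibitem{WWY} S. Weinberger, J. Wu and G. Yu, preprint (2026), as described in \cite[Remark 1.2]{W}.

\bibitem{W} R. Willett, An Atiyah-Segal homomorphism for approximate representations of infinite groups, and almost multiplicative ucp maps, arXiv:2610.24252.

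\bibitem{WY} R. Willett and G. Yu, Controlled $KK$-theory and a Milnor exact sequence, preprint (2020).

\end{thebibliography}

\end{document}
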